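\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{satz}{Theorem}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{definition}[satz]{Definition}
\newtheorem{corollary}[satz]{Corollary}
\newtheorem{remark}[satz]{Remark}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\bigskip}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{\mathsf{E}}
\def\T{\mathsf{T}}
\def\J{\mathsf{J}}
\def\D{\Delta}
\def\FF{\widehat}
\def\I{{\mathcal I}}

\title{Short differences and the additive energy of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
We prove that the additive energy of a finite convex set $A\subseteq\R$ is at most $|A|^{22/9+o(1)}$
and that $|A+A|\ge |A|^{13/8-o(1)}$.
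The best exponents known before were $123/50$ and $8/5$, respectively.
The proofs restrict the method of higher energies to triangles with one short side.
}

\section{Introduction}
\label{sec:introduction}

Higher energies entered the study of convex sets in the work of Schoen and Shkredov \cite{ss2}.
Shkredov \cite{s_ineq,s_new} combined them with the eigenvalues method to estimate the additive energy of such sets,
and elementary forms of his argument were found in \cite{Olmezov,Bloom}.
Here we give a localized form of the argument and combine it with
a recent theorem of Cushman, Demeter and Wu \cite{CDW} on points of convex curves.

Our main result is proved in section \ref{sec:energy}.

\begin{theorem}
Let $A\subseteq\R$ be a finite convex set and $\eps>0$. Then
\begin{equation}\label{f:main}
    \E(A)\ll_\eps |A|^{\frac{22}{9}+\eps}\,.
\end{equation}
\label{t:main}
\end{theorem}

A set $A=\{a_1<\dots<a_n\}$ is {\it convex} if the gaps $a_i-a_{i-1}$ increase strictly,
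and its {\it additive energy} $\E(A)$ counts the quadruples $(a,b,c,d)\in A^4$ with $a+b=c+d$.
The conjectured exponent in (\ref{f:main}) is $2$.
For the exponent $\frac52$ see \cite{Garaev,ikrt}.
Shkredov lowered it to $\frac{89}{36}$ in \cite{s_ineq} and to $\frac{32}{13}=2.4615\dots$ in \cite{s_new}.
The best earlier value known to us is Bloom's $\frac{123}{50}=2.46$, see \cite{Bloom}, whereas $\frac{22}{9}=2.4444\dots$.

For a different family, the sets with $|AA|\ll|A|$, the exponent $\frac{49}{20}$ was obtained in \cite{MRSS},
and $\frac{22}{9}$ by Olmezov, Semchankau and Shkredov \cite{OSS}.
Those proofs use multiplicative structure, which a general convex set does not have.

\bigskip

In section \ref{sec:sumsets} the same tools are applied to sumsets.

\begin{theorem}
Let $A\subseteq\R$ be a finite convex set and $\eps>0$. Then
\begin{equation}\label{f:sumset}
    |A+A|\gg_\eps |A|^{\frac{13}{8}-\eps}\,.
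\end{equation}
\label{t:sumset}
\end{theorem}

Earlier exponents in (\ref{f:sumset}) include $\frac32$ from \cite{ENR}, $\frac{14}{9}$ from \cite{ss2},
$\frac{30}{19}$ from \cite{RS} and $\frac{46}{29}$ from \cite{Cushman}.
The record was $\frac85$, due to Cushman, Demeter and Wu \cite{CDW}.
They also proved that $|A-A|\gg_\eps|A|^{5/3-\eps}$, and we do not improve this bound.

\bigskip

Let us describe the proof of Theorem \ref{t:main}.
As in \cite{s_new}, we count triangles $x,y,z\in A$ in which $x-y$ and $z-y$ are popular differences,
with the weight $(A\circ A)(x-z)$.
The difficulty is that this weight can be very large.
We keep only the triangles in which $x$ and $z$ are at most $m$ places apart in $A$, where $m$ is about $|A|^3/\E(A)$.
The pigeonhole principle still gives many such triangles,
and, after a reduction to sets with comparable gaps, convexity bounds their weights by $m$.
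The price is a factor $m/|A|$ in the lower bound.
In section \ref{sec:short} we show that both quantities in the upper bound,
the energies $\E_3(A)$ and $\T_3(A)$, gain this factor when one difference is required to be short.
The statement for $\T_3(A)$, Proposition \ref{p:T_3_short}, is the main new estimate.
No operators are needed, but, unlike \cite{s_new}, we use the Fourier transform.

\section{Definitions}
\label{sec:definitions}

Our notation mostly agrees with \cite{s_new}.
A set is identified with its characteristic function.
For finitely supported functions $f,g$ put
$$
    (f*g)(x)=\sum_y f(y)g(x-y)\,,\qquad (f\circ g)(x)=\sum_y f(y)g(y+x)\,.
$$
If $f$ is defined on $\Z$, then $\FF f(\theta)=\sum_x f(x)e(x\theta)$, where $e(\theta)=e^{2\pi i\theta}$.
All integrals are taken over $\R/\Z$ or $(\R/\Z)^2$.

Given a finite set $A$, we always write
$$
    n=|A|\,,\qquad A_s=A\cap(A-s)\,,\qquad r(s)=(A\circ A)(s)=|A_s|\,.
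$$
The function $r$ is even, and $r\circ r=r*r=(A*A)\circ(A*A)$. For real $k\ge1$ let
$$
    \E_k(A)=\sum_s r(s)^k\,,
$$
so that $\E(A)=\E_2(A)=\int|\FF A|^4$. Further, let
$$
    \T_3(A)=\sum_x (A*A*A)(x)^2=\sum_x r(x)(r\circ r)(x)\,.
$$
For a set $P$ we denote by $\sigma_P(A)$ the number of pairs $(a,b)\in A^2$ with $a-b\in P$.

\bigskip

Let $A=\{a_1<\dots<a_n\}$ be convex, with gaps $d_i=a_i-a_{i-1}$, $2\le i\le n$.
A {\it segment} of $A$ is a set of consecutive elements of $A$. Clearly, it is convex as well.
For $A\subseteq\Z$ and a segment $B$ of $A$ put
$$
    F_B(u,\theta)=\sum_{i~:~a_i\in B}e(iu+a_i\theta)\,,\qquad \J(B)=\iint|F_B|^6\,.
$$
Thus $\J(B)$ is the number of solutions of the system
$$
    i+j+k=i'+j'+k'\,,\qquad a_i+a_j+a_k=a_{i'}+a_{j'}+a_{k'}
$$
with all six elements in $B$.

\begin{definition}
Let $H$ be a positive integer.
A convex set $A\subseteq\Z$ is called $H$--balanced (or just balanced) if all its gaps belong to $[H,2H)$.
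For such a set and a real number $m>0$ put
$$
    W_m=\{x\in\Z~:~0<|x|<mH\}\,.
$$
\end{definition}

We think of the elements of $W_m$ as {\it short differences}.
The diameter of an $H$--balanced set is less than $2nH$.

\bigskip

Logarithms are binary, and $\ll$, $\gg$ are Vinogradov's symbols.
We write $X\lesssim Y$ if $X\ll_\eps n^\eps Y$ for every $\eps>0$.
No implied constant depends on $A$ or $H$, and we may always assume that $n$ is large.

\section{Preliminaries}
\label{sec:preliminaries}

We begin by reducing both theorems to balanced sets.

\begin{lemma}
Let $A=\{a_1<\dots<a_n\}\subseteq\R$ be convex.
Then there is a convex set $\{b_1<\dots<b_n\}\subseteq\Z$ such that
$a_i+a_j=a_k+a_l$ if and only if $b_i+b_j=b_k+b_l$.
In particular, the two sets have the same energy, and their sumsets have the same size.
\label{l:integers}
\end{lemma}
\begin{proof}
The equations $x_i+x_j=x_k+x_l$ satisfied by $(a_1,\dots,a_n)$ define a rational subspace of $\R^n$.
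Monotonicity, convexity and the failure of all other equations of this form are open conditions.
Take a rational point of the subspace close to $(a_1,\dots,a_n)$ and clear the denominators.
\end{proof}

\begin{lemma}
Let $A\subseteq\Z$ be convex, $n\ge6$.
Then $A\setminus\{a_1\}$ can be partitioned into balanced segments $B_j$ such that
\begin{equation}\label{f:reduction_E}
    \E(A)\ll n^2+\E(A)^{1/4}\log^2 n\cdot\sum_j\E(B_j)^{3/4}\,.
\end{equation}
Moreover, either $|A+A|\gg n^2$, or $|B_j|\gg n/\log n$ for some $j$.
\label{l:reduction}
\end{lemma}
\begin{proof}
For $j\ge0$ put $B_j=\{a_i~:~i\ge2,\ 2^j\le d_i<2^{j+1}\}$. This is a $2^j$--balanced segment.

At most $2n^2$ solutions of $a+b=c+d$ have $\{a,b\}=\{c,d\}$.
Up to the eight symmetries of the equation, every other solution is of the form
$a_x-a_y=a_z-a_w$ with $x>y\ge z>w$. Then
$$
    d_z\le d_y\le d_x\le a_x-a_y=a_z-a_w\le nd_z\,.
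$$
Hence $a_x\in B_j$, $a_y\in B_k$, $a_z\in B_l$, where $j,k,l$ differ from each other by at most $\log n+1$.
By H\"older's inequality the number of solutions with given $j,k,l$ is at most
$$
    \int|\FF{B_j}\FF{B_k}\FF{B_l}\FF A|\le\big(\E(B_j)\E(B_k)\E(B_l)\E(A)\big)^{1/4}
    \le \E(A)^{1/4}\sum_{i\in\{j,k,l\}}\E(B_i)^{3/4}\,.
$$
Each index occurs in $O(\log^2n)$ admissible triples, and (\ref{f:reduction_E}) follows.

Now let $q=\lfloor n/3\rfloor$. If $d_{2q+1}>nd_q$, then $d_{2q+1}>a_q-a_1$,
so the $q^2$ sums $a_i+a_j$ with $i\le q$, $2q<j\le3q$ are distinct.
Otherwise $d_{q+1},\dots,d_{2q}\in[d_q,nd_q]$,
and the elements $a_{q+1},\dots,a_{2q}$ belong to at most $\log n+2$ of the sets $B_j$.
\end{proof}

The next two statements are due to Cushman, Demeter and Wu \cite{CDW}.
The first is the orthogonality step of their argument, in the periodic form which we need,
and the second is a special case of their Theorem 1.1.
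For completeness we include proofs, which follow theirs.

\begin{lemma}
Let $A\subseteq\Z$ be convex and let $B_1,\dots,B_R$ be disjoint segments of $A$. Then for any $\eps>0$
\begin{equation}\label{f:orthogonality}
    \iint\Big|\sum_{j=1}^R\big(|F_{B_j}|^2-|B_j|\big)\Big|^3\ll_\eps R^{1+\eps}\sum_{j=1}^R\J(B_j)\,.
\end{equation}
\label{l:orthogonality}
\end{lemma}
\begin{proof}
Put $G_j=|F_{B_j}|^2-|B_j|$. We may assume that $|B_j|\ge2$, since otherwise $G_j=0$.
Let $\Lambda_j$ be the closed interval between the smallest and the largest gap of $B_j$.
These intervals have integer endpoints, and they are disjoint by convexity.
The frequencies of $G_j$ are the pairs $(i-i',a_i-a_{i'})$ with distinct $a_i,a_{i'}\in B_j$, so they lie in
$$
    V_j=\{(h,t)\in\Z^2~:~h\ne0,\ t/h\in\Lambda_j\}\,.
$$
Let $\Pi_j$ be the Fourier projection onto $V_j$.
The set $V_j$ is a disjoint union of two intersections of three half--planes
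of the form $\pm h\ge1$ or $\pm(t-ch)\ge0$, $c\in\Z$.
The map $(h,t)\mapsto(h,t-ch)$ is an automorphism of $\Z^2$.
Hence the theorem of M.~Riesz on conjugate functions gives
$\|\Pi_j\|_{L^p\to L^p}\ll_p1$ for $1<p<\infty$.

Consider the linear map $(f_1,\dots,f_R)\mapsto\sum_j\Pi_jf_j$.
Its norm from $\ell^2(L^2)$ to $L^2$ is at most $1$, because the sets $V_j$ are disjoint.
For $p>3$ its norm from $\ell^p(L^p)$ to $L^p$ is $O_p(R^{1-1/p})$ by the triangle inequality.
We have $\frac13=\frac{1-\lambda}{2}+\frac{\lambda}{p}$ with $\lambda=\frac{p}{3(p-2)}$,
and so the Riesz--Thorin theorem yields
$$
    \Big\|\sum_jG_j\Big\|_3^3=\Big\|\sum_j\Pi_jG_j\Big\|_3^3\ll_pR^{1+\frac1{p-2}}\sum_j\|G_j\|_3^3\,.
$$
Finally, $\|G_j\|_3\le\|F_{B_j}\|_6^2+\|F_{B_j}\|_2^2\le2\J(B_j)^{1/3}$. It remains to take $p$ large.
\end{proof}

\begin{theorem}
Let $A\subseteq\Z$ be convex. Then $\J(A)\lesssim n^3$ and $\T_3(A)\lesssim n^4$.
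\label{t:CDW}
\end{theorem}
\begin{proof}
Let $J(n)$ be the maximum of $\J$ over convex subsets of $\Z$ with at most $n$ elements.
Split $A$ into $R$ segments $B_1,\dots,B_R$ of size at most $\lceil n/R\rceil$.
Consider the triples $i\le j\le k$ with given values of $i+j+k$ and $a_i+a_j+a_k$.
If two of them satisfy $i\le i'$ and $k\ge k'$, then the first majorizes the second,
and by the strict form of Karamata's inequality they coincide.
So these triples can be listed in such a way that $i$ and $k$ increase and $j$ decreases.
Therefore the points $(a_i,a_j,a_k)$ and their permutations meet at most $18R$ of the boxes
$B_{j_1}\times B_{j_2}\times B_{j_3}$.
By the Cauchy--Schwarz inequality and Lemma \ref{l:orthogonality},
$$
    \J(A)\le18R\iint\Big(\sum_j|F_{B_j}|^2\Big)^3\le72Rn^3+C_\eps R^{3+\eps}J(\lceil n/R\rceil)\,.
$$
Fix $R\ge2$ with $R^\eps\ge2C_\eps$. Induction on $l$ gives $J(R^l)\le144R\cdot R^{(3+2\eps)l}$,
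which proves the first bound.
Since $i+j+k$ takes at most $3n$ values, the Cauchy--Schwarz inequality gives $\T_3(A)\le3n\J(A)$.
\end{proof}

The last lemma of the section is the usual Cauchy--Schwarz step of the method of higher energies,
see \cite{ss2,s_new} and, for sums, \cite{RS}.
We only keep track of the support of the weight.

\begin{lemma}
Fix a sign $\pm$. Let $A,D\subseteq\Z$ be finite sets such that $(A*(\pm A))(x)\ge\D>0$ for all $x\in D$,
and let $\psi\ge0$ be a function supported on a set $P$. Then
\begin{equation}\label{f:CS}
    \Big(\sum_{\substack{x,y,z\in A\\ x\pm y,\ z\pm y\in D}}\psi(x-z)\Big)^2
    \le\D^{-2}\sum_s|A_s|\sigma_P(A_s)\cdot\sum_x\psi(x)^2(r\circ r)(x)\,.
\end{equation}
\label{l:CS}
\end{lemma}
\begin{proof}
Let $C(\alpha,\beta)$ be the number of $(x,y,z)\in A^3$ with $x\pm y=\alpha$, $z\pm y=\beta$.
The left--hand side of (\ref{f:CS}) equals
$$
    \Big(\sum_{\alpha,\beta\in D}C(\alpha,\beta)\psi(\alpha-\beta)\Big)^2
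    \le\sum_{\alpha-\beta\in P}C(\alpha,\beta)^2\cdot\sum_{\alpha,\beta\in D}\psi(\alpha-\beta)^2\,.
$$
Two triples give the same pair $(\alpha,\beta)$ exactly when they are $(x,y,z)$ and $(x+s,y\mp s,z+s)$ for some $s$.
As $|A_{-s}|=|A_s|$, the first factor equals $\sum_s|A_s|\sigma_P(A_s)$.
For the second one put $\rho=A*(\pm A)$ and note that $D\circ D\le\D^{-2}\rho\circ\rho=\D^{-2}\,r\circ r$.
\end{proof}

\section{Short differences}
\label{sec:short}

In this section we estimate both sums on the right--hand side of (\ref{f:CS}) for $P=W_m$.
The first one is treated by counting close pairs of elements.
This idea goes back to Garaev \cite{Garaev}, see also \cite{BHR}.

\begin{lemma}
Let $A$ be an $H$--balanced set. For every real $m>0$
\begin{equation}\label{f:short_trivial}
    r(x)\le m\quad\mbox{for } x\in W_m\,,\qquad\mbox{and}\qquad
    \sum_s\sigma_{W_m}(A_s)=\sum_{x\in W_m}r(x)^2\le2nm^2\,.
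\end{equation}
Further, for every integer $m$ with $1\le m\le2n$
\begin{equation}\label{f:E_3_short}
    \sum_s|A_s|\sigma_{W_m}(A_s)\ll n^2m\log n\,.
\end{equation}
\label{l:E_3_short}
\end{lemma}
\begin{proof}
If $0<a_{i+h}-a_i<mH$, then $1\le h<m$. For fixed $h$ the numbers $a_{i+h}-a_i$ increase strictly with $i$.
Hence $r\le m$ on $W_m$ and $\sum_{x\in W_m}r(x)\le2nm$.
A pair $a,b\in A$ lies in $A_s$ for exactly $r(a-b)$ values of $s$, and we obtain (\ref{f:short_trivial}).

Let $\I$ be the family of the intervals $[jmH,(j+2)mH)$, $j\in\Z$, which meet $A$. Then $|\I|\ll n/m$.
Each element of $A$ belongs to two of these intervals,
and any two elements at distance less than $mH$ belong to a common one.
Put $w_I(s)=|A_s\cap I|$.

Let $w\ge2$ be an integer and suppose that $w_I(s)\ge w$. Choose $w$ points of $A_s\cap I$.
The $w-1$ distances between neighbours sum to less than $2mH$.
So at least $(w-1)/2\ge w/4$ of them are less than $4mH/(w-1)\le8mH/w$.
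Applying (\ref{f:short_trivial}) with $8m/w$ in place of $m$, we get
$$
    |\{(s,I)~:~w_I(s)\ge w\}|\le\frac8w\sum_s\sigma_{W_{8m/w}}(A_s)\ll\frac{nm^2}{w^3}\,.
$$
Let $\sum'_I$ denote summation over $I\in\I$ with $w_I(s)\ge2$. Summing over dyadic $w$, we find that
\begin{equation}\label{f:cubes}
    \sum_s{\sum_I}'w_I(s)^3\ll nm^2\log n\,.
\end{equation}
Now $|A_s|\le|\I|+\sum'_Iw_I(s)$ and $\sigma_{W_m}(A_s)\le\sum'_Iw_I(s)^2$. By H\"older's inequality,
$$
    |A_s|\sigma_{W_m}(A_s)\le|\I|\,\sigma_{W_m}(A_s)+{\sum_I}'w_I(s)\cdot{\sum_I}'w_I(s)^2
    \le|\I|\Big(\sigma_{W_m}(A_s)+{\sum_I}'w_I(s)^3\Big)\,.
$$
Summing over $s$ and using (\ref{f:short_trivial}), (\ref{f:cubes}), we obtain (\ref{f:E_3_short}).
\end{proof}

For $m=2n$ the left--hand side of (\ref{f:E_3_short}) is $\E_3(A)-\E(A)$.
So for balanced sets the lemma contains the known bounds (see \cite{ss2})
\begin{equation}\label{f:E_3}
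    \E_3(A)\ll n^3\log n\,,\qquad \E(A)\le n\,\E_3(A)^{1/2}\lesssim n^{5/2}\,.
\end{equation}

Next we estimate the contribution of short differences to $\T_3(A)=\sum_xr(x)(r\circ r)(x)$.

\begin{proposition}
Let $A$ be an $H$--balanced set and let $m$ be an integer, $1\le m\le2n$. Then
\begin{equation}\label{f:T_3_short}
    \sum_{x\in W_m}r(x)(r\circ r)(x)\lesssim n^3m+n\,\E(A)\,.
\end{equation}
\label{p:T_3_short}
\end{proposition}
\begin{proof}
Put $N=2mH$ and $\varphi(x)=\max\{0,1-|x|/N\}$, $x\in\Z$.
Then $\sum_{k\in\Z}\varphi(x-kN)=1$, and $\FF\varphi\ge0$ is the Fej\'er kernel.
Write $r=\sum_kr_k$, where $r_k(x)=r(x)\varphi(x-kN)$.
Only $O(n/m)$ of the functions $r_k$ are nonzero, and
\begin{equation}\label{f:r_k_L2}
    \sum_k\int|\FF{r_k}|^2=\sum_x\sum_kr_k(x)^2\le\E(A)\,.
\end{equation}
Since
$$
    \FF{r_k}(\theta)=\int|\FF A(\theta-\eta)|^2\,\FF\varphi(\eta)\,e(kN\eta)\,d\eta\,,
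$$
we also have the pointwise estimate
\begin{equation}\label{f:r_k_pointwise}
    |\FF{r_k}(\theta)|\le\FF{r_0}(\theta)\,.
\end{equation}

Let $g(x)=r_0(x)$ for $x\ne0$, and $g(0)=0$. Thus $\FF g=\FF{r_0}-n$.
As $\varphi\ge1/2$ on $W_m$, the left--hand side of (\ref{f:T_3_short}) is at most $2\Sigma$, where
$$
    \Sigma=\sum_xg(x)(r*r)(x)=\sum_{k,l}\sum_xg(x)(r_k*r_l)(x)\,.
$$
The function $g$ is supported on $|x|<N$, and $r_k*r_l$ is supported on $|x-(k+l)N|<2N$.
Hence only the terms with $|k+l|\le2$ contribute, and by Parseval's identity
$$
    \Sigma\le\sum_{|k+l|\le2}\int|\FF g|\,|\FF{r_k}|\,|\FF{r_l}|\le5\int|\FF g|\sum_k|\FF{r_k}|^2\,.
$$
On the set where $\FF{r_0}\le2n$ we have $|\FF g|\le n$, and there we use (\ref{f:r_k_L2}).
On its complement $\FF{r_0}<2\FF g$, so (\ref{f:r_k_pointwise}) gives $\sum_k|\FF{r_k}|^2\ll(n/m)|\FF g|^2$.
Therefore
\begin{equation}\label{f:high_low}
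    \Sigma\ll n\,\E(A)+\frac nm\int|\FF g|^3\,,
\end{equation}
and it remains to prove that
\begin{equation}\label{f:g_L3}
    \int|\FF g|^3\lesssim n^2m^2\,.
\end{equation}

For $v\in\{0,\dots,N-1\}$ the intervals $[v+jN,v+(j+1)N)$ cut $A$ into $O(n/m)$ nonempty segments $B_{v,j}$,
each with at most $2m$ elements. Put
$$
    G_v=\sum_j\big(|F_{B_{v,j}}|^2-|B_{v,j}|\big)\,.
$$
Two integers $a,b$ fall into the same interval for exactly $N\varphi(a-b)$ values of $v$. It follows that
\begin{equation}\label{f:average}
    \FF g(\theta)=\frac1N\sum_{v=0}^{N-1}G_v(0,\theta)\,.
\end{equation}
If $p(u)$ is a trigonometric polynomial of degree less than $2m$, then $p^2$ has at most $8m$ frequencies, whence
$$
    \|p\|_\infty^4\le8m\|p^2\|_2^2\le8m\|p\|_\infty\|p\|_3^3\,.
$$
Apply this to $p(u)=G_v(u,\theta)$ for each $\theta$.
By Lemma \ref{l:orthogonality} and by Theorem \ref{t:CDW} for the segments $B_{v,j}$,
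$$
    \int|G_v(0,\theta)|^3\,d\theta\le8m\iint|G_v|^3\lesssim m\cdot\Big(\frac nm\Big)^2\cdot m^3=n^2m^2\,.
$$
Now (\ref{f:g_L3}) follows from (\ref{f:average}) and the triangle inequality in $L^3$.
\end{proof}

The splitting in (\ref{f:high_low}) according to the size of the square function $\FF{r_0}$
is in the spirit of the high--low method of Guth, Maldague and Wang \cite{GMW}.

\begin{corollary}
Fix a sign $\pm$. Let $A$ be an $H$--balanced set, and let $D$ be a set such that
$(A*(\pm A))(x)\ge\D>0$ for all $x\in D$.
Then for every integer $m$ with $\sqrt n\le m\le2n$
\begin{equation}\label{f:triangles}
    \sum_{\substack{x,y,z\in A,\ x-z\in W_m\\ x\pm y,\ z\pm y\in D}}r(x-z)\lesssim\frac{n^{5/2}m^{3/2}}{\D}\,.
\end{equation}
\label{c:triangles}
\end{corollary}
\begin{proof}
Use Lemma \ref{l:CS} with $P=W_m$ and $\psi(x)=r(x)W_m(x)$.
We have $\psi^2\le m\psi$ by (\ref{f:short_trivial}), and $n\,\E(A)\lesssim n^3m$ by (\ref{f:E_3}).
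So (\ref{f:E_3_short}) and (\ref{f:T_3_short}) show that the square of the sum in (\ref{f:triangles})
is $\lesssim\D^{-2}\cdot n^2m\cdot m\cdot n^3m$.
\end{proof}

\section{Additive energy of convex sets}
\label{sec:energy}

For balanced sets we obtain a bound for a lower moment of $A\circ A$, which is stronger than (\ref{f:main}).

\begin{theorem}
Let $A$ be a balanced set, $\D\ge1$, and $D=\{x~:~r(x)\ge\D\}$. Then
\begin{equation}\label{f:level}
    |D|^7\D^{12}\lesssim n^{16}\,.
\end{equation}
In particular,
\begin{equation}\label{f:balanced_energy}
    \E_{12/7}(A)\lesssim n^{16/7}\qquad\mbox{and}\qquad\E(A)\lesssim n^{22/9}\,.
\end{equation}
\label{t:balanced}
\end{theorem}
\begin{proof}
Let $A$ be $H$--balanced.
If $|D|\D^2\le4n^2$, then (\ref{f:level}) is trivial. Otherwise put
$$
    m=\Big\lceil\max\Big\{\sqrt n\,,\ \frac{8n^3}{|D|\D^2}\Big\}\Big\rceil\le2n\,.
$$
By (\ref{f:E_3}) we have $|D|\D^2\le\E(A)\lesssim n^{5/2}$, and hence
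\begin{equation}\label{f:m}
    m\lesssim\frac{n^3}{|D|\D^2}\,.
\end{equation}
Consider the set
$$
    \Omega=\{(x,y,t)\in A\times A\times D~:~x-y\in D,\ x+t\in A\}\,.
$$
Since $D=-D$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{f:Omega}
    |\Omega|=\sum_{x\in A}|A\cap(x+D)|^2\ge\frac{\sigma_D(A)^2}{n}\ge\frac{|D|^2\D^2}{n}\,.
\end{equation}

Cover $A$ by $\lceil2n/m\rceil\le4n/m$ disjoint half--open intervals of length $mH$.
Put two triples of $\Omega$ in the same class if they have the same $y$, the same $t$,
and their first coordinates lie in the same interval.
By the choice of $m$ the number of classes is at most
$$
    n|D|\cdot\frac{4n}{m}\le\frac{|D|^2\D^2}{2n}\le\frac{|\Omega|}{2}\,.
$$
So, by the Cauchy--Schwarz inequality again, at least $2|\Omega|$ ordered pairs of triples lie in a common class,
and at least $|\Omega|$ of these pairs consist of distinct triples.

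Such a pair has the form $(x,y,t)$, $(z,y,t)$, where $x-y,\,z-y\in D$ and $x-z\in W_m$.
For given $x,y,z$ there are at most $r(x-z)$ choices of $t$, because $x+t,\,z+t\in A$.
Thus (\ref{f:Omega}) and Corollary \ref{c:triangles} with the minus sign imply that
$$
    \frac{|D|^2\D^2}{n}\le\sum_{\substack{x,y,z\in A,\ x-z\in W_m\\ x-y,\ z-y\in D}}r(x-z)
    \lesssim\frac{n^{5/2}m^{3/2}}{\D}\,.
$$
Squaring and using (\ref{f:m}), we get
$$
    |D|^4\D^6\lesssim n^7m^3\lesssim\frac{n^{16}}{|D|^3\D^6}\,,
$$
which is (\ref{f:level}).

Summing the inequality $|D|\D^{12/7}\lesssim n^{16/7}$ over dyadic $\D\le n$
gives the first bound in (\ref{f:balanced_energy}).
Finally, $2=\frac79\cdot\frac{12}{7}+\frac29\cdot3$, so by H\"older's inequality and (\ref{f:E_3})
$$
    \E(A)\le\E_{12/7}(A)^{7/9}\,\E_3(A)^{2/9}\lesssim n^{16/9}\cdot n^{2/3}=n^{22/9}\,.
$$
\end{proof}

\noindent{\it Proof of Theorem \ref{t:main}.}
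By Lemma \ref{l:integers} we may assume that $A\subseteq\Z$.
Let $B_j$ be the segments from Lemma \ref{l:reduction}. Theorem \ref{t:balanced} gives
$$
    \sum_j\E(B_j)^{3/4}\lesssim\sum_j|B_j|^{11/6}\le n^{11/6}\,.
$$
Hence $\E(A)\lesssim n^2+\E(A)^{1/4}n^{11/6}$ by (\ref{f:reduction_E}), and so $\E(A)\lesssim n^{22/9}$.
\hfill$\Box$

\begin{corollary}
Let $A\subseteq\Z$ be a convex set. Then
$$
    \int_0^1\Big|\sum_{a\in A}e(a\theta)\Big|^4d\theta\lesssim|A|^{22/9}
    \qquad\mbox{and}\qquad
    \int_0^1\Big|\sum_{a\in A}e(a\theta)\Big|\,d\theta\gtrsim|A|^{5/18}\,.
$$
\end{corollary}

Indeed, the first integral is $\E(A)$, and $n^3=\|\FF A\|_2^6\le\|\FF A\|_1^2\,\E(A)$ by H\"older's inequality.

\begin{remark}
Inequality (\ref{f:level}) and the bound $|D|\D^3\lesssim n^3$ from (\ref{f:E_3})
meet at $\D=n^{5/9}$, $|D|=n^{4/3}$, and then $m$ is of order $\D$.
So an improvement of Theorem \ref{t:main} amounts to showing that a balanced set cannot have
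$n^{4/3+o(1)}$ differences with $n^{5/9+o(1)}$ representations each.
\end{remark}

\section{Sumsets of convex sets}
\label{sec:sumsets}

Theorem \ref{t:main} alone gives only $|A+A|\gtrsim n^{14/9}$.
We do better by using the fact that most pairs of elements of $A$ have a popular sum.
Differences with $O(\sqrt n)$ representations are handled by the global bounds for $\E_3(A)$ and $\T_3(A)$,
compare \cite{RS,CDW}, and the remaining ones by Corollary \ref{c:triangles}.

\begin{proposition}
Let $A$ be a balanced set. Then there is $A'\subseteq A$ with $|A'|\ge n/2$ and
\begin{equation}\label{f:energy_sumset}
    \E(A')\lesssim n^{3/4}|A+A|\,.
\end{equation}
\label{p:energy_sumset}
\end{proposition}
\begin{proof}
Let $A$ be $H$--balanced. Put $\D=n^2/(8|A+A|)$ and $D=\{x~:~(A*A)(x)\ge\D\}$.
At most $n^2/8$ pairs from $A^2$ have their sum outside $D$. Hence the set
$$
    A'=\{x\in A~:~|(x+A)\cap D|\ge3n/4\}
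$$
has at least $n/2$ elements. For any $x,z\in A'$ there are at least $n/2$ elements $y\in A$ with $x+y,\,z+y\in D$.
So for every function $\psi\ge0$
\begin{equation}\label{f:codegree}
    \frac n2\sum_{x,z\in A'}\psi(x-z)\le\sum_{\substack{x,y,z\in A\\ x+y,\ z+y\in D}}\psi(x-z)\,.
\end{equation}
Let $r'=A'\circ A'$, $m=\lceil\sqrt n\,\rceil$ and $R=\lceil2n/m\rceil\ll\sqrt n$.
Write $\E(A')=\Sigma_1+\Sigma_2$, where
$$
    \Sigma_1=\sum_{t~:~r'(t)<2R}r'(t)^2\,,\qquad\Sigma_2=\sum_{t~:~r'(t)\ge2R}r'(t)^2\,.
$$

To estimate $\Sigma_1$, let $\psi(t)=r'(t)$ if $r'(t)<2R$, and $\psi(t)=0$ otherwise.
The left--hand side of (\ref{f:codegree}) is then $n\Sigma_1/2$, and $\psi^2\le2Rr$.
Lemma \ref{l:CS} with $P=A-A$, estimate (\ref{f:E_3}) and Theorem \ref{t:CDW} give
$$
    n^2\Sigma_1^2\ll\D^{-2}\,\E_3(A)\cdot R\,\T_3(A)\lesssim\D^{-2}n^{15/2}\,.
$$
Thus $\Sigma_1\lesssim n^{11/4}/\D$.

To estimate $\Sigma_2$, cover $A$ by $R$ disjoint half--open intervals of length $mH$.
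If $r'(t)\ge2R$, then by the Cauchy--Schwarz inequality
$$
    \sigma_{W_m}(A'_t)\ge\frac{r'(t)^2}{R}-r'(t)\ge\frac{r'(t)^2}{2R}\,.
$$
Summing over $t$, we obtain
$$
    \frac{\Sigma_2}{2R}\le\sum_t\sigma_{W_m}(A'_t)\le\sum_{x,z\in A',\ x-z\in W_m}r(x-z)\,.
$$
Now use (\ref{f:codegree}) with $\psi(x)=r(x)W_m(x)$, and Corollary \ref{c:triangles} with the plus sign.
This gives
$$
    \Sigma_2\lesssim\frac Rn\cdot\frac{n^{5/2}m^{3/2}}{\D}\ll\frac{n^{11/4}}{\D}\,.
$$
Since $n^{11/4}/\D=8n^{3/4}|A+A|$, inequality (\ref{f:energy_sumset}) follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{t:sumset}.}
By Lemmas \ref{l:integers} and \ref{l:reduction} we may assume that $A$ is balanced,
because passing to a segment of size $\gg n/\log n$ costs only a power of $\log n$.
Take $A'$ from Proposition \ref{p:energy_sumset}. By the Cauchy--Schwarz inequality,
$$
    \frac{n^4}{16}\le|A'|^4\le\E(A')\,|A'+A'|\lesssim n^{3/4}|A+A|^2\,.
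$$
Hence $|A+A|\gtrsim n^{13/8}$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bloom} T.~F.~Bloom,
{\it Control and its applications in additive combinatorics}, arXiv:2501.09470.

\bibitem{BHR} P.~J.~Bradshaw, B.~Hanson, M.~Rudnev,
{\it Higher convexity and iterated second moment estimates}, Electron. J. Combin. 29(3) (2022), P3.6.

\bibitem{Cushman} A.~Cushman,
{\it A note on the sum--product problem and the convex sumset problem}, preprint, 2025.

\bibitem{CDW} A.~Cushman, C.~Demeter, S.~Wu,
{\it Near optimal three--fold additive energy bound for points on convex curves}, arXiv:2608.12316.

\bibitem{ENR} G.~Elekes, M.~B.~Nathanson, I.~Z.~Ruzsa,
{\it Convexity and sumsets}, J. Number Theory 83 (2000), 194--201.

\bibitem{Garaev} M.~Z.~Garaev,
{\it On lower bounds for the $L_1$--norm of exponential sums}, Math. Notes 68 (2000), 713--720.

\bibitem{GMW} L.~Guth, D.~Maldague, H.~Wang,
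{\it Improved decoupling for the parabola}, J. Eur. Math. Soc. 26 (2024).

\bibitem{ikrt} A.~Iosevich, S.~V.~Konyagin, M.~Rudnev, V.~Ten,
{\it Combinatorial complexity of convex sequences}, Discrete Comput. Geom. 35 (2006), 143--158.

\bibitem{MRSS} B.~Murphy, M.~Rudnev, I.~D.~Shkredov, Yu.~N.~Shteinikov,
{\it On the few products, many sums problem}, arXiv:1712.00410.

\bibitem{Olmezov} K.~I.~Olmezov,
{\it An elementary analog of the operator method in additive combinatorics}, Math. Notes 109 (2021).

\bibitem{OSS} K.~I.~Olmezov, A.~S.~Semchankau, I.~D.~Shkredov,
{\it On popular sums and differences of sets with small products}, arXiv:1911.12005.

\bibitem{RS} M.~Rudnev, S.~Stevens,
{\it An update on the sum--product problem}, Math. Proc. Cambridge Philos. Soc. 173 (2022), 411--430.

\bibitem{ss2} T.~Schoen, I.~D.~Shkredov,
{\it On sumsets of convex sets}, Combin. Probab. Comput. 20 (2011), 793--798.

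\bibitem{s_ineq} I.~D.~Shkredov,
{\it Some new inequalities in additive combinatorics}, arXiv:1208.2344.

\bibitem{s_new} I.~D.~Shkredov,
{\it Some new results on higher energies}, arXiv:1212.6414.

\end{thebibliography}

\end{document}
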